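\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title{\bf A short construction of integral trees\\ of every odd diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A tree is integral if its adjacency matrix has only integer eigenvalues. Ghorbani, Mohammadian and Tayfeh-Rezaie proved that every odd number greater than $1$ is the diameter of infinitely many integral trees. Their proof treats the diameters $4k+1$ and $4k+3$ separately and solves a Pell-type equation for the latter. We give a short, self-contained proof in which one construction covers all odd diameters from $5$ on and no Diophantine equation has to be solved.
\end{abstract}

\section{Introduction}

For a graph $G$ with adjacency matrix $A(G)$, write $\varphi(G)=\det(xI-A(G))$, with $\varphi(G)=1$ if $G$ has no vertices. The {\sl eigenvalues} of $G$ are the roots of this polynomial, and $G$ is {\sl integral} when each of them is an integer.

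The study of integral graphs began with Harary and Schwenk \cite{hs}. Watanabe and Schwenk \cite{ws} described the integral trees of diameter $3$ and asked how large the diameter of an integral tree can be. Examples of diameters $5$ and $7$ are due to Liu \cite{liu} and to H\'{\i}c and Pokorn\'y \cite{hp}, and Brouwer \cite{bro} listed all integral trees of order at most $50$. Csikv\'ari \cite{csi} settled all even diameters with a recursively defined sequence of trees. Ghorbani, Mohammadian and Tayfeh-Rezaie \cite{gmt} then obtained infinitely many integral trees of each odd diameter greater than $1$. They combine three of Csikv\'ari's trees, built from three different lists of parameters, and compute the characteristic polynomial separately for the diameters $4k+1$ and $4k+3$. This leaves a factor of degree $4$ or $6$ whose roots must be made integral, and in the second case they use the solutions of $u^2-3v^2=-2$.

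Here we give a simpler proof of their theorem. Joining two consecutive trees of Csikv\'ari's sequence by an edge leaves only a quadratic factor to control, but the diameter is even because the two heights differ by one. Our observation is that the taller tree can be replaced by a tree that is one level shorter and leads to the same quadratic factor. The replacement is made once, at the third term of the sequence, and the recursion carries it to all later terms. The two heights are then equal, so the diameter is odd.

Section 2 contains known material, with proofs. The trees there are Csikv\'ari's, and we take their recursive description and the notation $\thicksim$ from \cite{gmt}. Exchanging one branch of a tree for a spectrally equivalent one is an idea of Schwenk \cite{sch}. The new step is to use such an exchange to change the parity of the height, and it is carried out in Section 3.

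\section{Csikv\'ari's trees and their ratios}

Let $T$ be a rooted tree. Its {\sl height} $h(T)$ is the largest distance from the root to a vertex. We write $T'$ for $T$ with its root deleted, and $T_v$ for the subtree formed by a vertex $v$ and its descendants, rooted at $v$. The {\sl ratio} of $T$ is the nonzero rational function
$$g(T)=\frac{\varphi(T)}{\varphi(T')}.$$
The following facts are standard; see \cite{cjs,jt} for their use in locating eigenvalues.

\begin{lem}\label{ratio}
For every rooted tree $T$,
$$g(T)=x-\sum_{w}\frac{1}{g(T_w)}\qquad\text{and}\qquad \varphi(T')=\prod_{v}g(T_v),$$
where $w$ runs over the children of the root and $v$ over all vertices other than the root.
\end{lem}

\begin{proof}
The matrix $M=xI-A(T')$ is block diagonal, with one block $xI-A(T_w)$ for each child $w$ of the root. Taking the Schur complement of $M$ in $xI-A(T)$ gives $\varphi(T)=\varphi(T')\big(x-\sum_w (M^{-1})_{ww}\big)$, and $(M^{-1})_{ww}=1/g(T_w)$ by Cramer's rule. This proves the first formula. The second follows by induction from $\varphi(T')=\prod_w\varphi(T_w)=\prod_w g(T_w)\varphi\big((T_w)'\big)$.
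\end{proof}

Let $S_m$ be the star $K_{1,m}$ rooted at its centre, so that $g(S_m)=(x^2-m)/x$. Given rooted trees $U,V$ and an integer $d\geqslant1$, form $U\thicksim dV$ by adding $d$ disjoint copies of $V$ to $U$ and making their roots children of the root of $U$. Then $h(U\thicksim dV)=\max\{h(U),h(V)+1\}$, and Lemma \ref{ratio} gives
\begin{equation}\label{attach}
g(U\thicksim dV)=g(U)-\frac{d}{g(V)}.
\end{equation}
For $d=1$ we write $U\thicksim V$. Multiplying (\ref{attach}) in this case by $\varphi\big((U\thicksim V)'\big)=\varphi(U')\,g(V)\,\varphi(V')$, we get
\begin{equation}\label{edge}
\varphi(U\thicksim V)=\big(g(U)g(V)-1\big)\,\varphi(U')\,\varphi(V').
\end{equation}

Now fix $n\geqslant2$ and positive integers $r_1<r_2<\cdots<r_{n+1}$. Throughout, the index $k$ is at most $n+1$. Define rational functions by
$$g_0=x,\qquad g_k=\frac{x^2-r_k}{g_{k-1}}\quad(k\geqslant1).$$
By induction, all zeros and poles of $g_k$ lie in $\{0,\pm\sqrt{r_1},\ldots,\pm\sqrt{r_k}\}$. For $k\geqslant2$ we have
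\begin{equation}\label{step}
g_{k-2}-\frac{r_k-r_{k-1}}{g_{k-1}}=\frac{(x^2-r_{k-1})-(r_k-r_{k-1})}{g_{k-1}}=g_k.
\end{equation}
Csikv\'ari's trees are the single vertex $C_0$, the star $C_1=S_{r_1}$, and
$$C_k=C_{k-2}\thicksim(r_k-r_{k-1})\,C_{k-1}\quad(k\geqslant2).$$
The next lemma is implicit in \cite[Section 2]{gmt}.

\begin{lem}\label{tall}
For $k\geqslant0$, the tree $C_k$ has ratio $g_k$ and height $k$.
\end{lem}

\begin{proof}
This is clear for $k=0,1$. For $k\geqslant2$, by induction, the ratio is $g_k$ by (\ref{attach}) and (\ref{step}), and the height is $\max\{k-2,k\}=k$.
\end{proof}

\section{Shorter trees with the same ratios}

Assume from now on that $r_2$ divides $r_1r_3$. Then
$$p=\frac{r_1r_3}{r_2}\qquad\text{and}\qquad q=r_1+r_3-r_2-p=\frac{(r_2-r_1)(r_3-r_2)}{r_2}$$
are positive integers. Define
$$D_3=S_p\thicksim q\,S_{r_2},\qquad D_k=C_{k-2}\thicksim(r_k-r_{k-1})\,D_{k-1}\quad(k\geqslant4).$$
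Trees of the shape of $D_3$ are familiar from work on integral trees of diameter $4$; see, for instance, \cite{mm}.

\begin{lem}\label{short}
For $k\geqslant3$, the tree $D_k$ has ratio $g_k$ and height $k-1$.
\end{lem}

\begin{proof}
The tree $D_3$ has height $2$. Since $p+q+r_2=r_1+r_3$ and $pr_2=r_1r_3$, formula (\ref{attach}) gives
\begin{align*}
g(D_3)=\frac{x^2-p}{x}-\frac{qx}{x^2-r_2}
&=\frac{x^4-(p+q+r_2)x^2+pr_2}{x(x^2-r_2)}\\
&=\frac{(x^2-r_1)(x^2-r_3)}{x(x^2-r_2)}=g_3.
\end{align*}
For $k\geqslant4$, by induction and Lemma \ref{tall}, the ratio is $g_k$ by (\ref{attach}) and (\ref{step}), and the height is $\max\{k-2,k-1\}=k-1$.
\end{proof}

Joining a tree of each kind gives an analogue of Csikv\'ari's theorem for odd diameters.

\begin{thm}\label{spectrum}
Let $n\geqslant2$, and let $r_1<\cdots<r_{n+1}$ be positive integers such that $r_2$ divides $r_1r_3$. Then $T=D_{n+1}\thicksim C_n$ has diameter $2n+1$. The numbers $\pm\sqrt{r_{n+1}+1}$ are eigenvalues of $T$, and all its other eigenvalues lie in $\Lambda=\{0,\pm\sqrt{r_1},\ldots,\pm\sqrt{r_n}\}$.
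\end{thm}

\begin{proof}
By Lemmas \ref{tall} and \ref{short}, $T$ consists of two trees of height $n$ and an edge between their roots, so its diameter is $2n+1$. The ratios of these two trees have product $g_{n+1}g_n=x^2-r_{n+1}$. Hence, by (\ref{edge}),
$$\varphi(T)=(x^2-r_{n+1}-1)\,\varphi(D_{n+1}')\,\varphi(C_n').$$
By construction, the subtree at any non-root vertex of $D_{n+1}$ or $C_n$ is a copy of $S_{r_2}$, or of some $C_k$ or $D_k$ with $k\leqslant n$. Lemma \ref{ratio} therefore expresses $\varphi(D_{n+1}')\,\varphi(C_n')$ as a product of factors taken from $(x^2-r_2)/x$ and $g_0,\ldots,g_n$. All zeros of these functions lie in $\Lambda$.
\end{proof}

\section{Integral trees of diameter $2n+1$}

For $n\geqslant2$, take any odd integer $c>2^{n-1}$ and put
$$(r_1,\ldots,r_n,r_{n+1})=(1,\,4,\,\ldots,\,4^{n-1},\,c^2-1).$$
This sequence is increasing, and $r_2=4$ divides $r_3$, which is $16$ or $c^2-1$. Theorem \ref{spectrum} gives a tree of diameter $2n+1$ whose eigenvalues lie in
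$$\{0,\pm1,\pm2,\pm4,\ldots,\pm2^{n-1},\pm c\}.$$
Its largest eigenvalue is $c$, so different values of $c$ give non-isomorphic trees.

For $n=1$ we use the classical double stars \cite{ws}. If $c$ is any positive integer and $m=c(c+1)$, then $S_m\thicksim S_m$ has diameter $3$, and by (\ref{edge}) its characteristic polynomial is
$$x^{2m-2}\big((x^2-m)^2-x^2\big)=x^{2m-2}(x^2-c^2)\big(x^2-(c+1)^2\big).$$
This completes the proof of the theorem of Ghorbani, Mohammadian and Tayfeh-Rezaie.

\begin{thm}
Every odd integer greater than $1$ is the diameter of infinitely many integral trees.
\end{thm}

For example, $n=2$ and $c=3$ give a tree of diameter $5$ on $25$ vertices, one of those listed in \cite{bro}, with characteristic polynomial $x^{11}(x^2-1)^3(x^2-4)^3(x^2-9)$. The choice $n=3$ and $c=5$ gives a tree of diameter $7$ on $493$ vertices, with characteristic polynomial
$$x^{253}(x^2-1)^{35}(x^2-4)^{76}(x^2-16)^{8}(x^2-25).$$

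\end{document}
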